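\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{cheb}{Chebyshev's Bound}
\newtheorem*{brun}{Brun's Sieve}
\newtheorem*{central}{Central Binomial Coefficient}

\newcommand{\whp}{\textit{w.h.p.}}
\newcommand{\bin}{\mathrm{Bin}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\V}{\mathrm{Var}}
\newcommand{\hh}{\mathbb{H}}

\title[The 1-2-3 conjecture for almost all uniform hypergraphs]{A short proof of the strong and weak 1-2-3 theorems for almost all uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A weighting of the edges of a hypergraph colors each vertex with the total weight of the edges through it. The hypergraph is strongly $w$-weighted if weights from $\{1,\dots,w\}$ can be chosen so that no color is repeated inside an edge. Bennett, Dudek, Frieze and Helenius found the least such $w$ for a random $r$-uniform hypergraph. With high probability it is 2 for $r=3,4$ and 1 for $r\ge6$, and for $r=5$ it is 1 or 2 with limiting probabilities $e^{-\sqrt{6/\pi}}$ and $1-e^{-\sqrt{6/\pi}}$. We give a short, self-contained proof that treats all $r\ge3$ together. The weighting is built greedily, by moving weight within fixed pairs of vertices, and its construction needs no information about repeated degrees. We also recover the corresponding theorem for weak colorings.
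\end{abstract}

\maketitle

\section{Introduction}

Consider an $r$-uniform hypergraph $H=(V,E)$ with edge weights $\omega:E\to\{1,\dots,w\}$, and give each vertex $v$ the \emph{color} $c(v)=\sum_{e\ni v}\omega(e)$. If the weights can be chosen so that every edge receives $r$ different colors, then $H$ is called \emph{strongly $w$-weighted}. If they can be chosen so that every edge receives at least two colors, then $H$ is called \emph{weakly $w$-weighted}. For $w=1$ the colors are just the degrees.

For graphs the two notions agree. Karo\'nski, \L{}uczak and Thomason~\cite{KLT} conjectured that three weights suffice whenever there is no isolated edge, and this 1-2-3 Conjecture was proved by Keusch~\cite{Keusch}. Two weights suffice for almost all graphs, by a theorem of Addario-Berry, Dalal and Reed~\cite{ADR}. The weak problem for hypergraphs was introduced by Kalkowski, Karo\'nski and Pfender~\cite{KKP}.

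Bennett, Dudek, Frieze and Helenius~\cite{BDFH} solved both problems for almost all uniform hypergraphs. Let $\hh$ be chosen uniformly at random from the $r$-uniform hypergraphs on $[n]$. We write \whp{} for ``with probability tending to 1 as $n\to\infty$''. Their main result is the following.

\begin{theorem}[{\cite[Theorem 1.2]{BDFH}}]\label{thm:strong}\ \\[-15pt]
\begin{enumerate}[label=(\roman*)]
\item For $r\in\{3,4\}$, \whp{} $\hh$ is strongly 2-weighted and is not strongly 1-weighted.
\item For $r=5$, $\hh$ is strongly 1-weighted with probability $e^{-\sqrt{6/\pi}}+o(1)$. With probability $1-e^{-\sqrt{6/\pi}}+o(1)$ it is strongly 2-weighted without being strongly 1-weighted.
\item For $r\ge6$, \whp{} $\hh$ is strongly 1-weighted.
\end{enumerate}
\end{theorem}

The purpose of this paper is to give a simpler proof. There are two things to show: that two weights are enough, and how often one weight is enough.

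For the first, the authors of~\cite{BDFH} argue separately for $r=3$, $4$ and $5$. When $r=4$ or $5$ they find out how the degrees repeat and then repair a constant weighting. When $r=3$, the hardest case, they pack $\Theta(n^2)$ perfect matchings into $\hh$, label the vertices at random, choose random weights according to the labels, and repair the conflicts that remain. We replace all of this by one greedy argument. Exchanging the weights of two edges $S\cup\{u\}$ and $S\cup\{v\}$ changes the colors of $u$ and $v$ only. So the vertices can be paired up and given unused colors one pair at a time, and nothing ever has to be repaired. Greedy weighting with compensating changes is familiar from~\cite{KKP}, and passing from $S\cup\{u\}$ to $S\cup\{v\}$ is a standard move in the study of degree sequences (see, e.g.,~\cite{KLW}). We have not seen the pairing argument elsewhere.

The second question is about repeated degrees. These were also studied by Balister, Bollob\'as, Lehel and Morayne, who proved in~\cite{BBLM1} that \whp{} a degree repeats when $r=3,4$, and found in~\cite{BBLM2} the asymptotic probability that no $k$ vertices share a degree. Here we keep two ideas of~\cite[Section 5]{BDFH}: conditioning on the edges that contain two or more of the vertices under study, and the method of moments. Their term-by-term estimates of binomial coefficients are replaced by the observation that the resulting conditional probability is a Lipschitz function. Moreover, by counting repetitions only in a subset of suitable size, we let one Poisson limit settle every $r$.

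The same tools quickly give the companion result for weak colorings.

\begin{theorem}[{\cite[Theorem 1.3]{BDFH}}]\label{thm:weak}\ \\[-15pt]
\begin{enumerate}[label=(\roman*)]
\item For $r=3$, \whp{} $\hh$ is weakly 2-weighted and is not weakly 1-weighted.
\item For $r\ge4$, \whp{} $\hh$ is weakly 1-weighted.
\end{enumerate}
\end{theorem}

\section{Tools needed for Theorems~\ref{thm:strong} and~\ref{thm:weak}}

From now on $r\ge3$ is fixed and $n\to\infty$. The $r$-subsets of $[n]$ are edges of $\hh$ independently, each with probability $1/2$. Apart from the union bound, we use only three textbook facts (for the first two see~\cite[Chapters 4 and 8]{AS}; the third is Stirling's formula).

\begin{cheb}
For a random variable $X$ of finite variance and $\gamma>0$, we have $\Pr(|X-\E X|\ge\gamma)\le\V(X)/\gamma^2$.
\end{cheb}

\begin{brun}
Let $\lambda\ge0$ be a constant, and let $X=X_n$ count how many of finitely many events occur. If $\E\binom Xj\to\lambda^j/j!$ for every fixed $j\ge1$, then $\Pr(X=0)\to e^{-\lambda}$.
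\end{brun}

\begin{central}
As $m\to\infty$,
\begin{equation}\label{eq:central}
\binom{m}{\lfloor m/2\rfloor}2^{-m}\sim\sqrt{\frac{2}{\pi m}}.
\end{equation}
\end{central}

Sections~\ref{sec:two} and~\ref{sec:one} contain the proof of Theorem~\ref{thm:strong}. Section~\ref{sec:weak} is needed only for Theorem~\ref{thm:weak}.

\section{Almost all $r$-uniform hypergraphs with $r\ge3$ are strongly 2-weighted}\label{sec:two}

We show that the colors can even be made distinct on the whole vertex set.

\begin{proposition}\label{prop:two}
With high probability the edges of $\hh$ can be given weights 1 and 2 so that all $n$ vertices receive different colors.
\end{proposition}

\begin{proof}
Before revealing $\hh$, split $[n]$ into two \emph{sides} of sizes $2\lfloor n/4\rfloor$ and $n-2\lfloor n/4\rfloor$. Divide each side into ordered pairs, leaving over at most one vertex in total. A \emph{switch} of the pair $(u,v)$ is a set $S$ of $r-1$ vertices from the opposite side such that both $S\cup\{u\}$ and $S\cup\{v\}$ are edges.

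The number of switches of a given pair has distribution $\bin(M,1/4)$, where $M=\Omega(n^{r-1})=\Omega(n^2)$. By Chebyshev's bound it is less than $2n$ with probability $O(1/M)=O(n^{-2})$. So \whp{} every pair has at least $2n$ switches. The rest of the proof is deterministic.

No edge serves two switches. Indeed, since $r-1\ge2$, an edge of a switch has exactly one vertex that is alone on its side. This vertex determines the pair, and the other vertices form $S$. We may therefore start by putting
\[
\omega(S\cup\{u\})=1\qquad\text{and}\qquad\omega(S\cup\{v\})=2
\]
for every pair $(u,v)$ and each of its switches $S$. All other edges get weight 1. To \emph{flip} a switch is to exchange these two weights. A flip raises $c(u)$ by 1 and lowers $c(v)$ by 1. It changes no other color, because the vertices of $S$ lie in both edges.

Now visit the pairs one at a time. At $(u,v)$, flip $t$ of its switches, where $t\in\{0,\dots,2n\}$ is chosen so that the new colors
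\[
c(u)+t\qquad\text{and}\qquad c(v)-t
\]
differ from each other and from the current colors of the other $n-2$ vertices. These conditions exclude at most $1+2(n-2)$ values, so a suitable $t$ exists.

After this step neither $u$ nor $v$ shares its color with another vertex. This remains true, since later steps leave $c(u)$ and $c(v)$ unchanged and avoid both values. At most one vertex is unpaired, so in the end all colors are different.
\end{proof}

\section{Almost all $r$-uniform hypergraphs are strongly 1-weighted exactly when $r\ge6$}\label{sec:one}

Put
\[
q=\left(\pi\binom{n}{r-1}\right)^{-1/2}=\Theta\big(n^{-(r-1)/2}\big).
\]
We first compare the degrees of a few vertices with independent binomial variables. When a set $U$ is partitioned into blocks, we call a vector in $\mathbb Z^U$ \emph{flat} if it is constant on each block.

\begin{lemma}\label{lem:flat}
Fix $k$, and let a set $U$ of $k$ vertices be partitioned into $\alpha$ blocks. Let $D=(\deg(v))_{v\in U}$, and let $Y=(Y_v)_{v\in U}$ have independent $\bin(m,1/2)$ coordinates, where $m=\binom{n-k}{r-1}$. Then
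\begin{enumerate}[label=(\roman*)]
\item\label{flat:a} $\Pr(D\text{ is flat})=O(q^{k-\alpha})$;
\item\label{flat:b} $\Pr(D\text{ is flat})=\Pr(Y\text{ is flat})+o(q^{k-\alpha})$;
\item\label{flat:c} if every block has size 2, then $\Pr(D\text{ is flat})\sim q^{k/2}$.
\end{enumerate}
\end{lemma}

By symmetry these probabilities depend only on $n$, $r$ and the block sizes, so the estimates are uniform in $U$.

\begin{proof}
We may take $Y_v$ to be the number of edges $e$ with $e\cap U=\{v\}$. Then $Z=D-Y$ depends only on the $r$-sets that meet $U$ at least twice, so it is independent of $Y$. Hence
\[
\Pr(D\text{ is flat})=\E f(Z),\qquad\text{where}\quad f(z)=\Pr(Y+z\text{ is flat}).
\]
Write $\beta(a)=\Pr(Y_v=a)$ for $a\in\mathbb Z$, and $p=\max_a\beta(a)$. By~\eqref{eq:central}, $p=O(q)$.

Given $z\in\mathbb Z^U$ and $v\in U$, let $g(a)$ be the probability that $Y+z$ is flat once its $v$-th coordinate is replaced by $a$. Then $g$ does not depend on $z_v$, and
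\begin{equation}\label{eq:fg}
f(z)=\sum_a\beta(a-z_v)\,g(a),\qquad 0\le g(a)\le p^{k-\alpha}.
\end{equation}
To see the upper bound, expose one coordinate in each block not containing $v$. Each of the $k-\alpha$ coordinates that are still random must then take a prescribed value. Thus $f(z)\le p^{k-\alpha}$, which proves~\ref{flat:a}.

The sequence $\beta$ rises to $p$ and then falls, so $\sum_a|\beta(a)-\beta(a-1)|=2p$. By~\eqref{eq:fg}, changing one coordinate of $z$ by 1 therefore changes $f(z)$ by at most $2p^{k-\alpha+1}$. Subtracting the same integer from all coordinates does not change $f$ at all. Hence, for any fixed $u\in U$,
\[
|f(z)-f(0)|\le2p^{k-\alpha+1}\sum_{v\in U}|z_v-z_u|.
\]
Every $Z_v$ has distribution $\bin(m',1/2)$ with $m'=\binom{n-1}{r-1}-m=O(n^{r-2})$. These variables have a common mean and standard deviation $\sqrt{m'}/2$, so $\E|Z_v-Z_u|\le\sqrt{m'}$. Since $p\sqrt{m'}=O(n^{-1/2})$, we get
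\begin{equation}\label{eq:L1}
\E|f(Z)-f(0)|=o(q^{k-\alpha}),
\end{equation}
which proves~\ref{flat:b}. Finally, \ref{flat:c} follows from~\ref{flat:b}, because for $u\ne v$ we have, by~\eqref{eq:central},
\begin{equation}\label{eq:pair}
\Pr(Y_u=Y_v)=\sum_a\beta(a)^2=\binom{2m}{m}2^{-2m}\sim q.\qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{lem:birthday}
Let $s=s(n)\le n$ satisfy $s\to\infty$ and $\binom s2q\to\lambda$, where $\lambda\ge0$ is a constant. Then the probability that the vertices $1,\dots,s$ have distinct degrees tends to $e^{-\lambda}$.
\end{lemma}

\begin{proof}
Let $X$ be the number of pairs in $[s]$ with equal degrees, and fix $j\ge1$. Then $\E\binom Xj$ is the sum, over all sets $G$ of $j$ pairs from $[s]$, of the probability that each pair in $G$ has equal degrees. View $G$ as a graph without isolated vertices, with $k\le2j$ vertices and $\alpha$ components, and apply Lemma~\ref{lem:flat} with the components as blocks.

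There are $(1+o(1))\binom s2^j/j!$ matchings $G$, and each contributes $(1+o(1))q^j$. Every other $G$ has $k>2\alpha$. As $q=O(s^{-2})$, those with given $k$ and $\alpha$ contribute in total
\[
O(s^kq^{k-\alpha})=O(s^{2\alpha-k})=o(1).
\]
So $\E\binom Xj\to\lambda^j/j!$, and Brun's sieve applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
By Proposition~\ref{prop:two}, \whp{} $\hh$ is strongly 2-weighted. It remains to find the limiting probability that it is strongly 1-weighted.

The probability that some two vertices lie in no common edge is at most $\binom n22^{-\binom{n-2}{r-2}}=o(1)$. Outside this event, $\hh$ is strongly 1-weighted if and only if all its degrees are distinct. Now
\[
\binom n2q\sim\frac12\sqrt{\frac{(r-1)!}{\pi}}\;n^{(5-r)/2}.
\]
This tends to $0$ for $r\ge6$ and to $\sqrt{6/\pi}$ for $r=5$, so Lemma~\ref{lem:birthday} with $s=n$ gives (iii) and (ii).

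For $r\in\{3,4\}$, fix any $\lambda>0$ and apply the lemma with $s=\lceil\sqrt{2\lambda/q}\,\rceil=\Theta(n^{(r-1)/4})=o(n)$. All $n$ degrees are distinct with probability at most $e^{-\lambda}+o(1)$. Since $\lambda$ is arbitrary, (i) follows.
\end{proof}

\section{Almost all $r$-uniform hypergraphs are weakly 1-weighted exactly when $r\ge4$}\label{sec:weak}

Here we deduce Theorem~\ref{thm:weak}. Let $r\ge4$. By Lemma~\ref{lem:flat}\ref{flat:a}, some four vertices have the same degree with probability $O(n^4q^3)=O(n^{-1/2})$. If there are no such four vertices, then $\hh$ is weakly 1-weighted. This proves~(ii).

Now let $r=3$, so that $q=\Theta(1/n)$. In view of Proposition~\ref{prop:two}, we need only find \whp{} an edge whose vertices have equal degrees. For a triple $e$, let $I_e$ indicate that $e$ is such an edge, and put $X=\sum_eI_e$.

We use the notation of Lemma~\ref{lem:flat} and its proof. If an event $B$ depends only on which triples inside $U$ are edges, then $Y$ is independent of $(Z,\mathbf 1_B)$, and~\eqref{eq:L1} gives
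\begin{equation}\label{eq:B}
\Pr(B\text{ holds and }D\text{ is flat})=\E\big(\mathbf 1_Bf(Z)\big)=\Pr(B)f(0)+o(q^{k-\alpha}).
\end{equation}
Take $U=e\cup e'$ for two disjoint triples $e,e'$, and let $\sigma=\sum_a\beta(a)^3$. By the Cauchy--Schwarz inequality and~\eqref{eq:pair}, $\sigma\ge\big(\sum_a\beta(a)^2\big)^2\sim q^2$. Apply~\eqref{eq:B} first with $e$ and three singletons as the blocks, and then with $e$ and $e'$ as the blocks. We obtain
\[
\E(I_e)\sim\sigma/2\qquad\text{and}\qquad\E(I_eI_{e'})\sim\sigma^2/4.
\]
Thus $\E X=\Omega(n)$, and disjoint triples contribute $(1+o(1))(\E X)^2$ to $\E(X^2)$.

If $e$ and $e'$ intersect, then $I_eI_{e'}=1$ forces all $k\in\{3,4,5\}$ vertices of $e\cup e'$ to have the same degree. By Lemma~\ref{lem:flat}\ref{flat:a}, these terms contribute $O(n^kq^{k-1})=O(n)$ for each $k$. Therefore $\V(X)=o((\E X)^2)$, and by Chebyshev's bound \whp{} $X>0$. This proves~(i).\qed

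\begin{thebibliography}{9}

\bibitem{ADR}
L.~Addario-Berry, K.~Dalal, and B.~A. Reed, \emph{Degree constrained subgraphs}, Discrete Appl. Math. \textbf{156} (2008), no.~7, 1168--1174.

\bibitem{AS}
N.~Alon and J.~Spencer, \emph{The probabilistic method}, third ed., John Wiley \& Sons, Hoboken, NJ, 2008.

\bibitem{BBLM1}
P.~Balister, B.~Bollob\'as, J.~Lehel, and M.~Morayne, \emph{Repeated degrees in random uniform hypergraphs}, SIAM J. Discrete Math. \textbf{27} (2013), no.~1, 145--154.

\bibitem{BBLM2}
P.~Balister, B.~Bollob\'as, J.~Lehel, and M.~Morayne, \emph{Random hypergraph irregularity}, SIAM J. Discrete Math. \textbf{30} (2016), no.~1, 465--473.

\bibitem{BDFH}
P.~Bennett, A.~Dudek, A.~Frieze, and L.~Helenius, \emph{Weak and strong versions of the 1-2-3 conjecture for uniform hypergraphs}, Electron. J. Combin. \textbf{23} (2016), no.~2, Paper 2.46. Numbering follows arXiv:1511.04569.

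\bibitem{KKP}
M.~Kalkowski, M.~Karo\'nski, and F.~Pfender, \emph{The 1-2-3 conjecture for hypergraphs}, E-print: arXiv:1308.0611, 2013.

\bibitem{KLW}
N.~Kam\v{c}ev, A.~Liebenau, and N.~Wormald, \emph{Asymptotic enumeration of hypergraphs by degree sequence}, Adv. Comb. (2022), Paper No.~1.

\bibitem{KLT}
M.~Karo\'nski, T.~{\L}uczak, and A.~Thomason, \emph{Edge weights and vertex colours}, J.~Combin. Theory Ser.~B \textbf{91} (2004), 151--157.

\bibitem{Keusch}
R.~Keusch, \emph{A solution to the 1-2-3 conjecture}, J.~Combin. Theory Ser.~B \textbf{166} (2024), 183--202.

\end{thebibliography}

\end{document}
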